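# McKay quivers and the inverse problem for decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a normal subgroup $N$ of an orbifold group $G$ acts trivially, the $\sigma$-model splits into universes and the McKay quiver splits into components. Each is labelled by a subgroup of $F=G/N$ and a discrete torsion. For central $N$, Meynet and Moscrop showed that the torsions fill a subgroup of the Schur multiplier, each occurring equally often. We ask which labels can occur together when $N$ is not central. For every finite $F$ we answer this, up to restriction to subgroups, for abelian $N$, for nilpotent $N$, and for arbitrary $N$ when the torsions have prime power order. In the last case Galois conjugation is the only constraint. For torsions of a fixed prime order on $F$, the multiplicities can also be prescribed.

## 1 Introduction

A two-dimensional orbifold $[X/G]$ in which a normal subgroup $N$ acts trivially is equivalent to a disjoint union of theories, called universes [2, 3]. Each universe is an orbifold $[X/H]_\alpha$ by a subgroup $H$ of the effective group $F=G/N$, with discrete torsion $\alpha$. For linear actions, the same splitting appears in the McKay quiver of $G$.

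Browne counted the components of this quiver [6]. Meynet and Moscrop [1], extending work on Schur covers [7], described them for central $N$. They are the projective quivers [8] of $F$ belonging to a subgroup of the Schur multiplier, all with the same multiplicity. That result identifies the components, and it also says which collections of components occur. The non-central case was left open in [1].

For a given non-central extension, the components can be identified by Clifford theory [5]. The corresponding statement for sheaves on gerbes is a theorem of Tang and Tseng [4], and recent work finds the interfaces between the universes for abelian $N$ [9]. All of these results start from a given extension. Ladisch [10] studies which individual classes arise in Clifford theory, but there the extension may change with the class. To our knowledge, the question of which universes can occur *together* has not been answered beyond the central case.

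We study this question for an arbitrary finite group $F$ and find the following.

- For abelian $N$, the torsions form subgroups that are closed under corestriction, and there is no other constraint.
- For general $N$, no group law survives. Two torsions can occur without their product, and a torsion can occur without its square. Among torsions of prime power order, the only constraint is invariance under Galois conjugation. This settles all extensions of $p$-groups, and all extensions with nilpotent kernel.
- The torsions of a fixed prime order on $F$ can be given any Galois invariant multiplicities, with every other universe free of torsion.

The first two statements describe the set of universes together with their restrictions to subgroups. For torsions of mixed order and non-nilpotent $N$, we obtain a necessary condition and a sufficient condition, but not a full classification.

Section 2 recalls the labels of the universes and gives a small example. Section 3 states and proves the main theorems, and section 4 applies them. The auxiliary groups used in the proofs are built in the appendix.

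## 2 Orbifold universes

### 2.1 The labels

All groups are finite. We write $\mathrm M(H)=\mathrm H^2(H,\mathbb C^\times)$. For a set of primes $\sigma$, the $\sigma$-part of $\alpha\in\mathrm M(H)$ is $\alpha_{(\sigma)}$. We use three standard facts [11, 12, 13].

- A class of order $n$ has a representative with values in the $n$th roots of unity.
- If the Sylow $p$-subgroups of $H$ are cyclic or trivial, then $p\nmid|\mathrm M(H)|$.
- An invariant irreducible representation (irrep) of a normal subgroup with cyclic quotient extends to the whole group.

Consider an extension
$$1\to N\to G\xrightarrow{\pi}F\to1,$$
and put $G_K=\pi^{-1}(K)$ for $K\le F$. The group $F$ acts on the set $\hat N$ of irreps of $N$. Let $F_\theta$ be the stabiliser of $\theta\in\hat N$. By Schur's lemma, $\theta$ extends to a map $\tilde\theta$ on $G_{F_\theta}$ with
$$\tilde\theta(g)\tilde\theta(h)=\omega_\theta(\pi g,\pi h)^{-1}\,\tilde\theta(gh),\tag{2.1}$$
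where $\omega_\theta$ is a normalised 2-cocycle. Its class in $\mathrm M(F_\theta)$ is independent of the choices, and is trivial exactly when $\theta$ extends to a linear representation of $G_{F_\theta}$. Its restriction to $K\le F_\theta$ can be computed from any such map on $G_K$.

We call $(F_\theta,\omega_\theta)$ the *label* of $\theta$. The decomposition formula of [2, 3] reads
$$\mathbf{QFT}([X/G])=\mathbf{QFT}\Big(\bigsqcup_{[\theta]\in\hat N/F}[X/F_\theta]_{\omega_\theta}\Big).\tag{2.2}$$
It provides the physical interpretation of our results, but no proof below depends on it.

If $N$ is abelian, with extension class $\xi\in\mathrm H^2(F,N)$, then
$$\omega_\lambda|_K=\lambda\circ\xi|_K\qquad(\lambda\in\hat N,\ K\le F_\lambda).\tag{2.3}$$
For central $N$ this makes $\lambda\mapsto\omega_\lambda$ a homomorphism $\hat N\to\mathrm M(F)$. Its image is a subgroup and its fibres have equal size, which is the pattern found in [1].

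### 2.2 A first example

Take $F=\mathbb Z_3\times\mathrm{Alt}(4)$. Its multiplier is $\mathbb Z_6$ [1], generated by classes $\beta_2$ and $\beta_3$ of orders 2 and 3. By (2.3), an abelian kernel that produces the labels $(F,\beta_2)$ and $(F,\beta_3)$ also produces $(F,\beta_2\beta_3)$. A non-abelian kernel need not.

Let $G^*$ be a Schur cover of $F$, with kernel $Z\cong\mathbb Z_6$. Put $N=\mathrm{SL}_2(\mathbb F_3)\times\mathbb Z_3$ and identify its centre with $Z$. Let $\tau:\mathrm{SL}_2(\mathbb F_3)\to\mathbb Z_3$ be the abelianisation. Let $F$ act on $N$ through its first factor, whose generator sends $(h,z)$ to $(h,z+\tau(h))$. Define
$$G=(N\rtimes G^*)/\{(z,z^{-1}):z\in Z\}.$$
Each $\theta\in\hat N$ extends to $N\rtimes F_\theta$, because $F$ acts through a cyclic group. Let $\lambda\in\hat Z$ be its central character. Multiplying the extension by the map $\tilde\lambda$ of $G^*$ gives $\tilde\theta$, so $\omega_\theta=\omega_\lambda|_{F_\theta}$.

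Write $\theta=\rho\otimes\chi$, where $\rho$ is one of the three singlets, the three doublets or the triplet of $\mathrm{SL}_2(\mathbb F_3)$.

- If $\chi=1$, all seven irreps are invariant. The doublets have torsion $\beta_2$ and the others have none.
- If $\chi\ne1$, the generator tensors $\rho$ with a non-trivial singlet. The triplet is invariant and has torsion $\beta_3^{\pm1}$. The singlets form one orbit and the doublets another, both with stabiliser $\mathrm{Alt}(4)$.

Thus the irreps that would have carried a torsion of order 6 have lost their invariance under $F$. Our general construction applies this mechanism systematically.

## 3 Non-central extensions and McKay quivers

### 3.1 The components

Fix a faithful representation $\mathcal R$ of $F$. For $H\le F$, the projective quiver $\mathcal Q_\alpha(H)$ has the irreducible $\alpha$-representations $\mathcal P_i$ of $H$ as vertices. The number of arrows $i\to j$ is the multiplicity of $\mathcal P_j$ in $\mathcal R\otimes\mathcal P_i$. We drop $\alpha$ when it is trivial, and write $\mathcal Q(G)$ for the McKay quiver of $G$ relative to the lift of $\mathcal R$.

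The next statement is Clifford theory in the language of quivers, and we claim no novelty for it.

**Proposition 3.1.** The decomposition of $\mathcal Q(G)$ into connected components is
$$\mathcal Q(G)=\bigsqcup_{[\theta]\in\hat N/F}\mathcal Q_{\omega_\theta}(F_\theta).$$

*Proof.* By [5], the map $\mathcal P\mapsto\mathrm{Ind}_{G_{F_\theta}}^G(\tilde\theta\otimes\mathcal P)$ is a bijection from the irreducible $\omega_\theta$-representations of $F_\theta$ to the irreps of $G$ lying over $\theta$. It is additive and commutes with tensoring by $\mathcal R$, which gives the disjoint union. Two vertices lie in the same component exactly when their characters are proportional on $N$ [6, Proposition 3.1], so each piece is connected. ∎

The bijection multiplies dimensions by $[F:F_\theta]\dim\theta$. This accounts for the mismatch of vertex labels noted in [1].

### 3.2 Which labels occur together

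**Definition.** A *family* is a set $\mathcal U$ of pairs $(H,\alpha)$, with $H\le F$ and $\alpha\in\mathrm M(H)$, that contains $(F,1)$ and is closed under conjugation and under restriction to subgroups. We write $\mathcal U_H=\{\alpha:(H,\alpha)\in\mathcal U\}$. An extension $G$ *realises* the family
$$\mathcal U(G)=\{(K,\omega_\theta|_K):\theta\in\hat N,\ K\le F_\theta\}.$$

In particular, $\mathcal U(G)_F$ is exactly the set of $\alpha$ for which $[X/F]_\alpha$ is a universe. We consider two conditions on a family.

- **(G)** If $\alpha\in\mathcal U_H$ and $u$ is prime to the order of $\alpha$, then the Galois conjugate $\alpha^u$ lies in $\mathcal U_H$.
- **(P)** If $\alpha\in\mathcal U_H$, then $\alpha_{(\sigma)}\in\mathcal U_H$ for every set of primes $\sigma$.

**Theorem 3.2.** Let $F$ be a finite group and $\mathcal U$ a family.

(a) If $\mathcal U$ is realised by some extension, then it satisfies (G).

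(b) If $\mathcal U$ satisfies (G) and (P), then it is realised with $N$ solvable of derived length at most 3. If all its classes have $p$-power order, $N$ can be taken to be a $p$-group.

(c) $\mathcal U$ is realised with $N$ nilpotent if and only if it satisfies (G) and
$$\alpha\in\mathcal U_H\iff\alpha_{(p)}\in\mathcal U_H\ \text{ for all primes }p.$$

(d) $\mathcal U$ is realised with $N$ abelian if and only if every $\mathcal U_H$ is a subgroup and $\mathrm{cor}_K^H\,\mathcal U_K\subseteq\mathcal U_H$ whenever $K\le H$.

In each existence statement, $G$ can be chosen so that its set of labels is exactly $\mathcal U$.

Condition (P) holds automatically for classes of prime power order, even when several primes occur. Parts (a) and (b) therefore give the following.

**Corollary 3.3.** A family whose classes all have prime power order is the set of labels of some extension if and only if it satisfies (G). When $F$ is a $p$-group, this applies to every family.

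For classes of prime order we can also control multiplicities. We write $m\,\mathcal Q$ for $m$ disjoint copies of $\mathcal Q$.

**Theorem 3.4.** Let $p$ be a prime, and assign an integer $m(\alpha)\ge0$ to each $\alpha\in\mathrm M(F)$ of order $p$. There is an extension whose labelled components are
$$\mathcal Q(G)=\bigsqcup_{\alpha}m(\alpha)\,\mathcal Q_\alpha(F)\ \sqcup\ (\text{components with trivial torsion})$$
if and only if $m(\alpha^u)=m(\alpha)$ for all $u$ prime to $p$. The kernel can be taken to be a $p$-group of nilpotency class at most 2.

### 3.3 Induced extensions and filters

We first build an extension with abelian kernel that has all the desired labels, along with unwanted ones. We then enlarge the kernel so as to shrink the stabilisers of the unwanted irreps.

The first step uses the classical wreath product construction (compare [10]). Let $E_i$ be an extension of $H_i\le F$ with kernel $N_i$, for $i=1,\dots,r$, and put $\Omega=\bigsqcup_iF/H_i$. For $o\in F/H_i$ choose a coset representative $t_o$, with $t_o=1$ for the trivial coset. Set $E_o=E_i$, $N_o=N_i$ and $h(f,o)=t_{fo}^{-1}ft_o\in H_i$.

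The *induced extension* of $F$ consists of the tuples $(f,(e_o)_{o\in\Omega})$ in which $e_o\in E_o$ lies over $h(f,o)$. The product is
$$(f,(e_o))\,(f',(e'_o))=(ff',(e_{f'o}\,e'_o)).$$
Its kernel is $\prod_oN_o$. The element $f$ sends the irrep $\bigotimes_o\theta_o$ to the irrep whose factor at $fo$ is $h(f,o)\cdot\theta_o$. We identify $H_i$ with the stabiliser $F_o$ by conjugating with $t_o$. When every $H_i$ equals $F$, the construction is the fibre product over $F$.

**Lemma 3.5.** If $K\le F$ fixes $\theta=\bigotimes_o\theta_o$, then $K_o=K\cap F_o$ fixes $\theta_o$, and
$$\omega_\theta|_K=\prod_{o\in K\backslash\Omega}\mathrm{cor}_{K_o}^K\big(\omega_{\theta_o}|_{K_o}\big).$$

The proof is by tensor induction and is recalled in appendix A.1. The second step uses the following notion.

**Definition.** A *filter* for a group $P$ is an extension $1\to Y\to E\to P\to1$ in which $\omega_\eta=1$ for every $\eta\in\hat Y$, together with a subgroup $Z\le Z(Y)$ that is normal in $E$. A character $\kappa\in\hat Z$ is *accepted* if some $\eta\in\hat Y$ over $\kappa$ has the same stabiliser in $P$ as $\kappa$. Otherwise it is *rejected*.

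A filter pulls back along a surjection $P'\to P$ to a filter with the same accepted characters. We need three kinds, which are constructed in appendix A.2.

**Lemma 3.6.** Let $p$ and $q$ be primes, possibly equal, and let $C$ be cyclic of order $p$.

1. *Unit filter.* For $a\ge2$ there is a filter for $\mathbb Z_p^2$ with $Y$ a metabelian $p$-group and $\hat Z=\mathbb Z_{p^a}$, acted on trivially. It rejects exactly the non-zero multiples of $p$.
2. *Exclusion filter.* For a transitive $C$-set $O$ there is a filter for $C$ with $Y$ a $\{p,q\}$-group of derived length at most 3 and $\hat Z=\mathbb Z_p\times\mathbb Z_q^{O}$, where $C$ permutes $O$. It rejects exactly the $(\lambda,\mu)$ with $\lambda\ne0$ and $\mu$ a non-zero constant function.
3. *Line filter.* For a line $\ell\subset\mathbb F_p^r$, $r\ge2$, there is a filter for $C$ with $Y$ a $p$-group of class 2 and $\hat Z=\mathbb F_p^r$, acted on trivially. It rejects exactly $\ell\setminus\{0\}$, and only one irrep lies over each character outside $\ell$.

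Let $G_0$ be an extension of $F$ with abelian kernel $N_0$. A *test* consists of a subgroup $P\le F$, a filter for $P$, and a $P$-equivariant homomorphism $\kappa:\hat N_0\to\hat Z$.

**Lemma 3.7.** Given finitely many tests $(P_j,E_j,\kappa_j)$, there is an extension $G$ of $F$ whose kernel $N$ is a quotient of a direct product of $N_0$ and copies of the $Y_j$. It has an $F$-equivariant surjection $\hat N\to\hat N_0$, $\theta\mapsto\lambda$, with the following properties.

(i) $\omega_\theta=\omega_\lambda|_{F_\theta}$.

(ii) If $P_j\le F_\theta$, then $\kappa_j(\lambda)$ is accepted.

(iii) If $\kappa_j(f\lambda)$ is accepted for all $j$ and all $f\in F$, then some $\theta$ over $\lambda$ has $F_\theta=F_\lambda$. If moreover only one irrep lies over each $\kappa_j(f\lambda)$, then only one $\theta$ lies over $\lambda$.

*Proof.* Form the extension induced from $G_0$ and the $E_j$. Its kernel is $N_0\times\prod_oY_o$, where $o$ runs over $\bigsqcup_jF/P_j$. For $o\in F/P_j$ put $\kappa_o(\lambda)=\kappa_j(t_o^{-1}\lambda)$. Equivariance of $\kappa_j$ gives
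$$\kappa_{fo}(f\lambda)=h(f,o)\cdot\kappa_o(\lambda).\tag{3.1}$$
Hence the characters $(\lambda,(\kappa_o(\lambda))_o)$ of $N_0\times\prod_oZ_o$ form an $F$-stable subgroup. Its annihilator is a normal subgroup of the induced extension, and we let $G$ be the quotient.

The irreps of $N$ are then the products $\theta=\lambda\otimes\bigotimes_o\eta_o$ with $\eta_o$ over $\kappa_o(\lambda)$. Passing to the quotient does not change their labels. Every $\omega_{\eta_o}$ is trivial, so Lemma 3.5 gives (i).

If $P_j$ fixes $\theta$, it fixes the factor $\eta_o$ at the trivial coset of $P_j$. This factor lies over $\kappa_j(\lambda)$, which gives (ii).

For (iii), the definition of acceptance lets us choose, orbit by orbit, a $P_j$-equivariant map $s_j$ that sends each accepted character to an irrep over it. Put $\eta_o=s_j(\kappa_o(\lambda))$. By (3.1), the resulting $\theta$ is fixed by $F_\lambda$. The uniqueness statement follows from the description of $\hat N$. ∎

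### 3.4 Proofs of the theorems

*Proof of Theorem 3.2.* **Part (a).** Let $\omega_\theta|_K$ have order $n$. Rescale $\tilde\theta$ on $G_K$ so that its cocycle takes values in the $n$th roots of unity. For $u$ prime to $n$, choose a field automorphism $\gamma$ of $\mathbb C$ that raises these roots to the power $u$. Applying $\gamma$ to matrix entries permutes $\hat N$ and commutes with the action of $F$. By (2.1), $\omega_{\gamma\theta}|_K=\omega_\theta^u|_K$.

**Part (b).** List the pairs $(H_i,\alpha_i)\in\mathcal U$ with $\alpha_i\ne1$, and let $n_i$ be the order of $\alpha_i$. A cocycle representing $\alpha_i$ defines a central extension $E_i$ of $H_i$ by the $n_i$th roots of unity. In it, the character $\lambda\in\mathbb Z_{n_i}$ has torsion $\alpha_i^\lambda$.

Let $G_0$ be the extension induced from the $E_i$. Each $o\in\Omega$ carries a conjugate pair $(F_o,\alpha_o)\in\mathcal U$, with $\alpha_o$ of order $n_o$. The group $F$ acts on $\hat N_0=\bigoplus_o\mathbb Z_{n_o}$ by permuting coordinates. For $K\le F_\lambda$, Lemma 3.5 gives
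$$\omega_\lambda|_K=\prod_{o\in K\backslash\Omega}\mathrm{cor}_{K_o}^K\big(\alpha_o^{\lambda_o}|_{K_o}\big).\tag{3.2}$$

Let $G$ be obtained from Lemma 3.7 using all tests of the following two types.

- **T1.** Take $o\in\Omega$, a prime power $p^a$ with $a\ge2$ that exactly divides $n_o$, and a non-cyclic $p$-subgroup $P\le F_o$. Such a $P$ surjects onto $\mathbb Z_p^2$. Use the pulled-back unit filter, with $\kappa(\lambda)=\lambda_o\bmod p^a$.
- **T2.** Take $o\in\Omega$, a prime $p\mid n_o$, a subgroup $C\le F_o$ of order $p$, a $C$-orbit $O\ne\{o\}$ in $\Omega$, and a prime $q$ dividing $n_{o'}$ for $o'\in O$. Use the exclusion filter, with $\kappa(\lambda)=\big(\lambda_o\bmod p,\ (\lambda_{o'}\bmod q)_{o'\in O}\big)$.

The kernel of $G$ has derived length at most 3. It is a $p$-group if every $n_i$ is a power of $p$.

Let $\delta_o\in\hat N_0$ have coordinate 1 at $o$ and 0 elsewhere. Its label is $(F_o,\alpha_o)$. The $\delta_o$ are permuted by $F$ and are accepted by every test. By Lemma 3.7(i) and (iii), each $(F_o,\alpha_o)$ is a label of $G$. Hence $\mathcal U\subseteq\mathcal U(G)$.

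For the reverse inclusion, let $\theta$ lie over $\lambda$ and put $K=F_\theta$. Call $(o,p)$ *active* if $p$ divides the order of $\alpha_o^{\lambda_o}|_{K_o}$. If nothing is active, then $\omega_\theta=1$ by (3.2), and the label lies in $\mathcal U$. Otherwise we argue in three steps.

*Step 1. If $(o,p)$ is active, then $p\nmid\lambda_o$.* Let $p^a$ exactly divide $n_o$. Activity implies $a\ge1$ and $\lambda_o\not\equiv0\bmod p^a$, which settles the case $a=1$. It also implies that a Sylow $p$-subgroup $P$ of $K_o$ is non-cyclic. If $a\ge2$, Lemma 3.7(ii) shows that the test T1 for $P$ accepts $\lambda_o\bmod p^a$. This residue is therefore a unit.

*Step 2. All active pairs have the same $o$.* Suppose that $(o,p)$ and $(o',q)$ are active, with $o\ne o'$. Choose $C\le K_o$ of order $p$ and let $O=Co'$. Since $K$ fixes $\lambda$, the coordinates of $\lambda$ are constant on $O$. By step 1, they are non-zero modulo $q$, and $\lambda_o$ is non-zero modulo $p$. The corresponding test T2 rejects $\lambda$. Since $C\le F_\theta$, this contradicts Lemma 3.7(ii).

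*Step 3. The label lies in $\mathcal U$.* The set of active pairs is $K$-stable, so $K$ fixes their common point $o$. Let $\sigma$ be the set of active primes. All other factors in (3.2) are trivial, so
$$\omega_\theta=\alpha_o^{\lambda_o}|_K=\big((\alpha_o)_{(\sigma)}\big)^{\lambda_o}\big|_K .$$
By step 1, $\lambda_o$ is prime to the order of $(\alpha_o)_{(\sigma)}$. Conditions (P) and (G), with closure under restriction, give $(K,\omega_\theta)\in\mathcal U$.

**Part (c).** Suppose first that $N$ is a $p$-group. The function $(\det\tilde\theta)^{|N|}$ descends to $F_\theta$, and its coboundary is $\omega_\theta^{-|N|\dim\theta}$. So $\omega_\theta$ has $p$-power order.

An extension with nilpotent kernel is a fibre product of extensions $G^{[p]}$ whose kernels are the Sylow subgroups of $N$. By Lemma 3.5,
$$(K,\alpha)\in\mathcal U(G)\iff(K,\alpha_{(p)})\in\mathcal U(G^{[p]})\ \text{ for all }p.$$
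Together with (a), this proves necessity. For sufficiency, use (b) to realise, for each $p$ dividing $|F|$, the subfamily of classes of $p$-power order. Then take the fibre product.

**Part (d).** Let $N$ be abelian. By (2.3), $\mathcal U(G)_K$ is the image of the homomorphism $\hat N^K\to\mathrm M(K)$ given by cup product with $\xi|_K$. It is therefore a subgroup. The projection formula for cup products [12, V.3] gives
$$\mathrm{cor}_K^H(\lambda\circ\xi|_K)=\Big(\prod_{h\in H/K}h\lambda\Big)\circ\xi|_H,$$
so the family is closed under corestriction. Conversely, if $\mathcal U$ has both properties, then (3.2) shows that the extension $G_0$ of part (b) already realises it.

**The last assertion.** Take the fibre product of $G$ with the regular wreath product $\mathbb Z_p\wr F$. Here $p$ is any prime, chosen to match $N$ if $N$ is a $p$-group. The characters of $\mathbb Z_p^F$ have trivial torsion, and the indicator function of a subgroup $K$ has stabiliser $K$. The new labels are thus exactly the restrictions of the old ones. The stated properties of the kernel are preserved. ∎

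*Proof of Theorem 3.4.* The permutation $\theta\mapsto\gamma\theta$ of part (a) shows that the condition on $m$ is necessary.

Conversely, choose a generator $\alpha$ of each subgroup of order $p$ in $\mathrm M(F)$, and repeat it $m(\alpha)$ times to get a list $\alpha_1,\dots,\alpha_r$. The fibre product of the corresponding central extensions has $\hat N_0=\mathbb F_p^r$ and $\omega_\lambda=\prod_i\alpha_i^{\lambda_i}$. Apply Lemma 3.7 with one line filter for each line $\ell$ that is not a coordinate axis and each subgroup $C\le F$ of order $p$, taking $\kappa$ to be the identity. The kernel is a $p$-group of class at most 2. There are three cases.

- If $\lambda=0$, every $\theta$ over $\lambda$ has trivial torsion.
- If the only non-zero coordinate of $\lambda$ is $\lambda_i=u$, exactly one $\theta$ lies over $\lambda$. Its label is $(F,\alpha_i^u)$.
- Otherwise $\lambda$ is rejected for every $C$, so $p\nmid|F_\theta|$ for every $\theta$ over $\lambda$. Since $\omega_\lambda^p=1$, the class $\omega_\theta=\omega_\lambda|_{F_\theta}$ is trivial.

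Proposition 3.1 now gives the stated quiver. ∎

**Note on labels.** Different labels can give isomorphic graphs. The theorems concern the labels themselves, so they hold for every faithful $\mathcal R$ and every target $X$ at once.

## 4 Examples

### 4.1 $\mathbb Z_3\times\mathrm{Alt}(4)$ revisited

For the extension of section 2.2, Proposition 3.1 gives
$$\mathcal Q(G)=4\,\mathcal Q(F)\sqcup3\,\mathcal Q_{\beta_2}(F)\sqcup\mathcal Q_{\beta_3}(F)\sqcup\mathcal Q_{\beta_3^{-1}}(F)\sqcup2\,\mathcal Q(\mathrm{Alt}(4))\sqcup2\,\mathcal Q_{\beta_2}(\mathrm{Alt}(4)).$$
The two classes of order 6 are absent. By Theorem 3.2(c), no nilpotent kernel gives this family.

As a check, the number of components must equal the number of $G$-conjugacy classes in $N$ [6]. There are nine inside $Q_8\times\mathbb Z_3$ and four outside it, which matches the thirteen components.

### 4.2 Arbitrary multiplicities

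Let $F=\mathbb Z_2^3$ be the group of diagonal sign matrices in $\mathrm{SU}(4)$, so that $\mathrm M(F)=\mathbb Z_2^3$. A central extension gives one of the 16 subgroups of $\mathrm M(F)$, with constant multiplicity. Galois conjugation acts trivially here. By Theorem 3.4, all 128 subsets containing the trivial class occur, and the multiplicities of the seven non-trivial classes can be any non-negative integers.

### 4.3 A torsion without its square

Let $F=\mathbb Z_4\times\mathbb Z_4\subset\mathrm{SU}(3)$, with $\mathrm M(F)=\langle\alpha\rangle\cong\mathbb Z_4$. Start from a Schur cover and apply a single test, the unit filter for $p^a=4$ with $P=F$. The resulting kernel has order 128.

In the notation of appendix A.2, take $L=\langle1+t\rangle$ and $\tau(1+t)=1$. Let $H_1,H_2,H_3$ be the three subgroups of index 2 in $F$. The class $\alpha^2$ is trivial on each of them. The irreps are as follows, where the first coordinate of $D_x$ is omitted.

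| $\lambda$ | $\phi\bmod t^3$, up to $L$ | $D_x$ | number of irreps | label |
|---|---|---|---|---|
| $0$ | $0$ | $0$ | 8 | $(F,1)$ |
| $\pm1$ | $1$ | $0$ | 2 for each sign | $(F,\alpha^{\pm1})$ |
| $2$ | $0$ | $\langle(2,0)\rangle$ | 8 | $(H_1,1)$ |
| $2$ | $t^2$ | $\langle(2,t^3)\rangle$ | 8 | $(H_2,1)$ |
| $0$ | $t^2$ | $\langle(0,t^3)\rangle$ | 8 | $(H_3,1)$ |
| $0,2$ | $t$ | $\langle(0,t^3)\rangle$ | 8 in total | $(H_3,1)$ |

Passing to $F$-orbits gives
$$\mathcal Q(G)=8\,\mathcal Q(F)\sqcup2\,\mathcal Q_\alpha(F)\sqcup2\,\mathcal Q_{\alpha^{-1}}(F)\sqcup4\,\mathcal Q(H_1)\sqcup4\,\mathcal Q(H_2)\sqcup8\,\mathcal Q(H_3).$$
These components have 16, 1 or 8 vertices. The quiver $\mathcal Q_{\alpha^2}(F)$ has 4 vertices, so it is absent even as an unlabelled graph.

The universes with smaller groups cannot be avoided in such an example.

**Proposition 4.1.** Let $F=\mathbb Z_n\times\mathbb Z_n$ and suppose that $F_\theta=F$ for every $\theta\in\hat N$. Let $m(\alpha)$ be the number of $\theta$ with $\omega_\theta=\alpha$. Then $m(\alpha^k)\ge m(\alpha)$ for all $\alpha$ and all integers $k$.

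*Proof.* Let $x,y$ generate $F$. The map $\epsilon(\alpha)=\alpha(y,x)/\alpha(x,y)$ identifies $\mathrm M(F)$ with the $n$th roots of unity. Let $V\subset\mathbb CG$ be the space of elements that are supported on $\pi^{-1}(x)$ and commute with $N$. Conjugation by a lift of $y$ permutes the basis of $V$ formed by the sums over $N$-conjugacy classes.

On the other hand, $g\mapsto(\tilde\theta(g)\otimes e_{\pi g})_\theta$ defines an algebra map
$$\mathbb CG\to\bigoplus_\theta\mathrm{End}(V_\theta)\otimes\mathbb C^{\omega_\theta}F,$$
where $\mathbb C^{\omega_\theta}F$ is the twisted group algebra with basis $e_f$. By Wedderburn's theorem for $N$, applied to each coset, it is an isomorphism. Under it, $V$ has a basis with one element $1\otimes e_x$ for each $\theta$. This element is an eigenvector of the conjugation, with eigenvalue $\epsilon(\omega_\theta)$.

So $m(\alpha)$ is the multiplicity of $\epsilon(\alpha)$ as an eigenvalue of a permutation matrix. It equals the number of cycles whose length is divisible by the order of $\alpha$. The order of $\alpha^k$ divides that of $\alpha$, and the inequality follows. ∎

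## 5 Conclusion

The subgroup structure found in [1] extends to abelian kernels, where it is supplemented by corestriction. It already fails for kernels of nilpotency class 2. For torsions of prime power order, any Galois invariant family is the set of universes of a single ineffective orbifold, and the set of component labels of its McKay quiver.

Three questions remain open.

1. We have not decided which families satisfying (G) but not (P) can be realised. Such a family must contain a class of mixed order, and its kernel cannot be nilpotent.
2. We have not classified the sets of labels that are not closed under restriction, nor multiplicities beyond Theorem 3.4. Proposition 4.1 shows that further inequalities enter at this finer level.
3. The kernels built in section 3 are large, whereas those of the examples have orders 72 and 128. It would be useful to know the smallest kernel realising a given family.

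## A Some group theory

### A.1 Proof of Lemma 3.5

The first assertion follows from the description of the $F$-action. Fix a representative $o$ of a $K$-orbit in $\Omega$. The map $(f,(e_{o'}))\mapsto e_o$ is a homomorphism $G_{K_o}\to E_o$, and we pull $\tilde\theta_o$ back along it.

Choose a transversal $g_1,\dots,g_d$ of $G_{K_o}$ in $G_K$, and write $gg_j=g_{g(j)}x_j(g)$ with $x_j(g)\in G_{K_o}$. Let $S(g)$ act on $V_{\theta_o}^{\otimes d}$ by applying $\tilde\theta_o(x_j(g))$ to the $j$th factor and moving it to position $g(j)$. Since $x_j(gh)=x_{h(j)}(g)x_j(h)$, we have
$$S(g)S(h)=\Big(\prod_j\omega_{\theta_o}\big(\pi x_{h(j)}(g),\pi x_j(h)\big)\Big)^{-1}S(gh).$$
The product in brackets is the cochain formula for $\mathrm{cor}_{K_o}^K(\omega_{\theta_o}|_{K_o})$.

For $n\in N$ we have $x_j(n)=g_j^{-1}ng_j$. As $K$ fixes $\theta$, this gives $S|_N\cong\bigotimes_{o'\in Ko}\theta_{o'}$. The tensor product of these maps over all $K$-orbits is therefore a choice of $\tilde\theta$ on $G_K$, and it has the stated cocycle. ∎

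### A.2 Proof of Lemma 3.6

Each filter removes invariance by shifting an irrep by a linear character. The same mechanism reduces the orbifold group in [3], where it comes from discrete torsion on $G$.

**The unit filter.** Put $n=p^a$, $k=p^{a-1}+1$ and $\Lambda=\mathbb F_p[t]/(t^{k+1})$. In the abelian $p$-group $U=1+t\Lambda$, every $p$th power is a polynomial in $t^p$. Since $p\nmid k$, the element $1+t^k$ is not a $p$th power. It has order $p$, so it generates a direct factor:
$$U=L\times(1+\mathbb F_pt^k).$$
Thus every element of $U$ is congruent modulo $t^k$ to an element of $L$.

The exponent of $L$ divides $n$, because $n\ge k+1$. An element $l\equiv1+t\pmod{t^k}$ has $l^{n/p}=1+t^{k-1}\ne1$. So the exponent is exactly $n$, and there is a surjection $\tau:L\to\mathbb Z_n$.

Define an $L$-module by
$$A=\{(\lambda,y,\phi)\in\mathbb Z_n\times\mathbb Z_n\times\Lambda:\ \phi(0)\equiv\lambda\bmod p\},\qquad l\,(\lambda,y,\phi)=(\lambda,\ y+\tau(l)\lambda,\ l\phi).$$
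The subgroup $T=0\times\mathbb Z_n\times\mathbb F_pt^k$ is fixed pointwise. Let $D\cong\mathbb Z_p^2$ be the subgroup of $T$ killed by $p$. Put
$$E=\hat A\rtimes L,\qquad Y=D^\perp\rtimes L,\qquad E/Y=\hat D\cong\mathbb Z_p^2,$$
where $\perp$ denotes the annihilator in $\hat A$. Let $Z$ consist of the characters of $A$ that depend only on $\lambda$. It lies in $Y$ and is central in $E$, and $\hat Z=\mathbb Z_n$.

For $x\in A$, define
$$L_x=\{l\in L:lx-x\in D\},\qquad D_x=\{lx-x:l\in L_x\}\le D.$$
By the method of little groups [14, §8.2], each irrep $\eta$ of $Y$ is induced from a linear character $x\otimes\rho$ of $D^\perp\rtimes L_x$, with $\rho\in\hat L_x$. For fixed $x$, different $\rho$ give different irreps. The irrep $\eta$ lies over the first coordinate $\lambda$ of $x$.

Conjugation by $g\in\hat A$ multiplies $\rho$ by the character $l\mapsto g(lx-x)^{\pm1}$. The stabiliser of $\eta$ in $E$ is therefore $D_x^\perp\rtimes L$. The formula $x\otimes\rho$ also defines a linear character of $D_x^\perp\rtimes L_x$, and inducing it to the stabiliser gives an extension of $\eta$. So $\omega_\eta=1$, and $E$ is a filter. Moreover, $\eta$ is invariant exactly when $D_x=0$.

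The set $T_x=T\cap\{lx-x:l\in L\}$ is a subgroup of $T$, because $L$ fixes $T$ pointwise. Every non-zero subgroup of $T$ meets $D$ non-trivially, so $D_x=0$ if and only if $T_x=0$. Write $x=(\lambda,y,\phi)$.

- If $\lambda=0$, take $x=0$. Then $T_x=0$, so $\lambda$ is accepted.
- If $\lambda$ is a unit, then $\phi$ is invertible. The condition $(l-1)\phi\in\mathbb F_pt^k$ forces $l\in1+\mathbb F_pt^k$, so $l=1$. Hence $T_x=0$ and $\lambda$ is accepted.
- If $\lambda$ is a non-zero multiple of $p$, then $\phi(0)=0$. When $\phi\in\mathbb F_pt^k$, any $l$ with $\tau(l)=1$ gives $lx-x=(0,\lambda,0)\ne0$. Otherwise $\phi$ vanishes to some order $v$ with $0<v<k$. Choosing $l\equiv1+t^{k-v}\pmod{t^k}$ makes $(l-1)\phi$ a non-zero multiple of $t^k$. In both cases $T_x\ne0$, so $\lambda$ is rejected.

**The exclusion filter.** Let $W$ be the Heisenberg group of triples $(v,w,c)\in\mathbb F_q^p\times\mathbb F_q^p\times\mathbb F_q$, with product
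$$(v,w,c)(v',w',c')=(v+v',\ w+w',\ c+c'+v\cdot w').$$
Let $s$ be the automorphism of order $p$ that cyclically shifts the coordinates of $v$ and $w$. Put
$$Y=(W^O\rtimes\langle s\rangle)\times\langle z\rangle,\qquad Z=\langle z\rangle\times Z(W)^O,$$
where $z$ has order $p$ and $s$ acts on all factors at once. Let a generator of $C$ permute the factors of $W^O$ according to its action on $O$, fix $z$, and send $s$ to $sz$. Since $C$ is cyclic, $E=Y\rtimes C$ is a filter.

Consider $(\lambda,\mu)\in\hat Z$.

- If $\mu$ is not constant, the stabiliser of $(\lambda,\mu)$ is trivial, so it is accepted.
- If $\mu=0$, choose a linear character $\nu$ of $W$ that is not fixed by $s$. The character $\nu^{\otimes O}\otimes\lambda$ of $W^O\times\langle z\rangle$ is fixed by $C$ and moved by $s$. It induces to a $C$-invariant irrep of $Y$, so $(\lambda,0)$ is accepted.
- If $\mu$ is a non-zero constant, then $W$ has a unique irrep $\psi$ with that central character. It extends to an irrep $\psi'$ of $W\rtimes\langle s\rangle$. By Gallagher's theorem [11, Corollary 6.17], the irreps over $(\lambda,\mu)$ are the $p$ distinct representations $\psi'^{\otimes O}\otimes\chi\otimes\lambda$, where $\chi$ is a character of $\langle s\rangle$. Permuting the factors preserves $\psi'^{\otimes O}$, so the generator of $C$ only multiplies $\chi(s)$ by $\lambda(z)^{\pm1}$. An invariant irrep exists exactly when $\lambda$ is trivial.

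**The line filter.** Let $W$ now be the group of upper unitriangular $3\times3$ matrices over the field with $p^{r-1}$ elements. Its centre equals its commutator subgroup, and exactly one irrep lies over each non-trivial central character. Choose a surjection $\tau:W\to\mathbb Z_p$, and put
$$Y=W\times\mathbb Z_p,\qquad Z=Z(W)\times\mathbb Z_p.$$
Let a generator of $C$ act by $(w,z)\mapsto(w,z+\tau(w))$. This fixes $Z$ pointwise, and $Y\rtimes C$ is a filter because $C$ is cyclic. Identify $\hat Z$ with $\mathbb F_p^r$ so that $\ell$ consists of the characters trivial on $Z(W)$.

Over a character outside $\ell$ there is only one irrep, which is therefore invariant. The trivial irrep lies over $0$ and is invariant. Over $\lambda\in\ell\setminus\{0\}$, the irreps are $\chi\otimes\lambda$ with $\chi$ a linear character of $W$. The generator multiplies $\chi$ by the non-trivial character $(\lambda\circ\tau)^{\pm1}$, so none of them is invariant. ∎
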